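\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\up}{\overline{P}}
\newcommand{\lo}{\underline{P}}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Minimality and quasiminimality in mixed Tsirelson spaces}
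\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every mixed Tsirelson space $T[(\mathcal{M}_n,\theta_n)_n]$, defined by arbitrary regular families, is quasiminimal. A regular space $T[(\mathcal{S}_n,\theta_n)_n]$ is always sequentially minimal. It contains a minimal subspace if and only if $\theta_n/\theta^n\to0$, where $\theta=\lim_n\theta_n^{1/n}$, and it is minimal if and only if $\theta=1$. For every $1\le p<\infty$ we obtain a minimal asymptotic $\ell_p$ space not containing $\ell_p$.
\end{abstract}
\maketitle

\section*{Introduction}

Mixed Tsirelson spaces are a basic source of examples in Gowers' classification of Banach spaces by their subspaces. An infinite dimensional Banach space is \textit{minimal} if it embeds into each of its subspaces, and \textit{quasiminimal} if no two of its subspaces are totally incomparable. Here subspaces are closed and infinite dimensional. Ferenczi and Rosendal \cite{fr} introduced an intermediate notion. A space with a basis is \textit{sequentially minimal} if in each block subspace one can find a block sequence $(y_n)$ such that every subspace contains a copy of some subsequence of $(y_n)$.

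Let us summarize what is known. Schlumprecht space is minimal \cite{as}, and so is the dual of Tsirelson space \cite{cjt}, whereas Tsirelson space $T[\mc S_1,1/2]$ has no minimal subspace \cite{co}. The spaces defined by finitely many families were classified in \cite{lm}. Now let $X=T[(\mc S_n,\theta_n)_n]$ be regular and put $\theta=\lim_n\theta_n^{1/n}$. If $\theta=1$, then every subspace of $X$ contains a copy of a subsequence of the basis \cite{m}, see also \cite{lt}. This property fails for many other sequences $(\theta_n)$ \cite{klmt}. Manoussakis and Pelczar \cite{mp} proved that all the spaces $T[(\mc A_n,\theta_n)_n]$ are quasiminimal, and that $X$ is quasiminimal, even sequentially minimal, provided $(\theta_n/\theta^n)_n$ is decreasing. The modified spaces were treated under the same hypothesis in \cite{kmp}. It was left open in \cite{klmt} whether the spaces $X$ with $\theta=1$ have minimal subspaces. More generally, Dilworth, Ferenczi, Kutzarova and Odell asked in \cite[Question 2]{dfko} whether, for $1\le p<\infty$, there is a minimal asymptotic $\ell_p$ space which does not embed into $\ell_p$.

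In this paper we remove from the main theorem of \cite{mp} both the hypothesis on the weights and the restriction on the families: \textit{every mixed Tsirelson space is quasiminimal} (Theorem \ref{general}). For the Schreier families we also decide when quasiminimality can be improved to minimality. By Theorems \ref{seq} and \ref{main}, a regular space $X=T[(\mc S_n,\theta_n)_n]$
\begin{enumerate}
\item is always sequentially minimal,
\item contains a minimal subspace if and only if $\theta_n/\theta^n\to0$,
\item is minimal if and only if $\theta=1$.
\end{enumerate}
In the last case the $p$-convexifications of $X$ are minimal as well. This answers the question of \cite{dfko} for every $p$ (Corollary \ref{question}). The condition in (2) is the one under which $X$ was shown to be arbitrarily distortable in \cite{ao}. We do not treat dual spaces, and we prove (1)--(3) only for the families $\mc S_n$.

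As in \cite{mp}, equivalent sequences are built from vectors whose norm grows by a factor of about $\theta^{-j}$ under $\mc S_j$-admissible splitting. In \cite{mp} these are the repeated averages of \cite{ao}, and monotonicity is needed to estimate them. We add up averages of many different heights, which smooths out the oscillation of the weights. The proof of minimality follows the plan used in \cite{cjt} for the dual of Tsirelson space: cut the space into finite dimensional blocks and place each block in a copy of $\ell_\infty^n$. Disjointly supported copies of $\ell_\infty^n$ were found in \cite{adkm} for $\theta=1$ and in \cite{kl} for Schlumprecht space, and our vectors are nested in a similar way. The new point is that the embedding of a block has to preserve many norms at once.

The paper is organized as follows. Section 1 fixes the notation. In Section 2 we compute the norms of averages in $T[(\mc S_n,\theta_n)_n]$ and construct the special vectors. Section 3 contains a domination lemma and the proof of (1). Section 4 is devoted to (2) and (3). Section 5, which uses only the general notation and Lemma \ref{folner}, deals with arbitrary regular families.

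\section{Preliminaries}

Scalars are real and $(e_n)$ is the unit vector basis of $c_{00}$. For $E\subset\N$ we denote by $Ex$ the restriction of $x$ to $E$. We write $E<F$ if every element of $E$ is smaller than every element of $F$, and $x<y$ if $\supp x<\supp y$. For a sequence $(x_n)$ and a finite set $J$ we put $x_J=\sum_{n\in J}x_n$, and $[x_n]$ is the closed linear span. By the usual perturbation argument it suffices to test minimality and quasiminimality on block subspaces.

A nonempty family of finite subsets of $\N$ is \textit{regular} if it is compact in $2^\N$ and closed under taking subsets and under spreading, that is, moving elements to the right. Examples are $\mc A_n=\{F:\#F\le n\}$ and the Schreier families \cite{aa}, given by $\mc S_0=\mc A_1$ and
$$
\mc S_{n+1}=\{F_1\cup\dots\cup F_l:\ l\le F_1<\dots<F_l,\ F_i\in\mc S_n\}.
$$

\begin{definition}
Let $(\mc M_k)$ be regular families and let $(\theta_k)\subset(0,1)$ tend to $0$. The norming set $\mc K$ is the smallest set which contains all $\pm e_n^*$, and contains $\theta_k(\phi_1+\dots+\phi_l)$ whenever $\phi_1<\dots<\phi_l$ are in $\mc K$ and $\{\min\supp\phi_i\}_{i\le l}\in\mc M_k$. The mixed Tsirelson space $T[(\mc M_k,\theta_k)_k]$ is the completion of $c_{00}$ under $\nrm x=\sup_{\phi\in\mc K}\phi(x)$.
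\end{definition}

The basis $(e_n)$ is $1$-unconditional. For $F=\{f_1<\dots<f_l\}$, $f_{l+1}=\infty$, and a regular family $\mc F$ we define seminorms
$$
\sigma(F,x)=\sum_{i=1}^l\nrm{[f_i,f_{i+1})x},\qquad \nrm x_{\mc F}=\max_{F\in\mc F}\sigma(F,x),\qquad x\in c_{00}.
$$
The maximum is attained at some $F\subset\supp x$, and
$$
\nrm x=\max\{\nrm x_\infty,\ \max_k\theta_k\nrm x_{\mc M_k}\}.
$$

Until the end of Section 4 the space $X=T[(\mc S_n,\theta_n)_n]$ is \textit{regular}, i.e. $\theta_n\searrow0$ and $\theta_{n+m}\ge\theta_n\theta_m$. Every space $T[(\mc S_{k_n},\theta_n)_n]$ is isometric to a regular one \cite{ao}, and $X$ is reflexive \cite{ad}.

\begin{notation}
Let $\theta=\lim_n\theta_n^{1/n}=\sup_n\theta_n^{1/n}$. For $n\ge1$ put $c_n=\theta_n/\theta^n$ and $d_n=\sup_{k\ge n}c_k$. Put also $c_0=1$ and $d_n=1$ for $n\le0$.
\end{notation}

We have $c_nc_m\le c_{n+m}\le1$, and hence $d_1^n\le d_n$. Since $(d_n)$ is nonincreasing and $d_n^{1/n}\to1$, we have $\limsup_nd_{n+i}/d_{n-i}=1$ for each $i\ge0$. So we can fix an infinite set $\M\subset\N$ with
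\begin{equation}\label{slow}
\lim_{M\in\M}d_{M+i}/d_M=1\qquad\text{for all } i\in\mathbb Z.
\end{equation}
We write $\nrm x_j=\nrm x_{\mc S_j}$, so that $\nrm x_0=\nrm x$, and
$$
\nrm x_{j,l}=\max\Big\{\sum_{i=1}^l\nrm{E_ix}_j:\ E_1<\dots<E_l\ \text{ intervals}\Big\}.
$$
Each set in $\mc S_{j+k}$ is a union of successive sets from $\mc S_k$ whose minima form a set in $\mc S_j$. This and the definitions give
\begin{equation}\label{basic}
\begin{gathered}
\theta_k\nrm x_{j+k}\le\nrm x_j\le\nrm x_{j+1},\\
\nrm x_{j,l}\le\nrm x_{j+1}\quad\text{if } l\le\min\supp x.
\end{gathered}
\end{equation}

A \textit{scale} consists of positive integers $m_0<m_1<\dots$ and $K_1<K_2<\dots$ with $\theta_{K_n}m_{n-1}\le1$. Given a scale, we put $I_n=(m_{n-1},m_n]$.

\begin{lemma}\label{head}
Let $\supp x_n\subset I_n$, let $J$ be a finite interval, $k\ge1$ and $\emptyset\ne F\in\mc S_k$. Consider the final segment $J'=\{n\in J: K_n\ge k,\ m_{n-1}\ge\min F\}$ of $J$. If $J'\neq J$, then
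$$
\theta_k\sigma(F,x_{J\setminus J'})\le2\max_{n\in J\setminus J'}\nrm{x_n}.
$$
\end{lemma}

\begin{proof}
Let $B$ be the maximum on the right and $n=\max(J\setminus J')$. The vector $x_n$ contributes at most $B$. The earlier vectors contribute nothing if $m_{n-1}<\min F$, and at most $\theta_km_{n-1}B\le B$ if $K_n<k$.
\end{proof}

\begin{lemma}\label{folner}
Let $v_m>0$ satisfy $\limsup_mv_m^{1/m}=1$, and let the ratios $v_m/v_{m+1}$ be bounded. For all $L\in\N$ and $\e>0$ there are $L\le a\le b$ such that, with $V=\sum_{m=a}^bv_m$,
$$
\Big|\sum_{m=a}^bv_{m-j}-V\Big|\le\e V,\qquad 0\le j\le L.
$$
If the ratios $v_{m+1}/v_m$ are bounded too, we can include $j=-1$.
\end{lemma}

\begin{proof}
It suffices to make $(v_a+v_b)/V$ arbitrarily small. If $\sum v_m<\infty$, then $\liminf_av_a/\sum_{m\ge a}v_m=0$, since otherwise the tails would decay geometrically. We choose $a$ accordingly and then take $b$ large. If $\sum v_m=\infty$, we take $a=L$. Then $\liminf_bv_b/\sum_{m=a}^bv_m=0$, since otherwise the partial sums, and with them $v_b$, would grow geometrically.
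\end{proof}

\section{Special vectors in the spaces $T[(\mc S_n,\theta_n)_n]$}

Fix a block subspace $Y$ of $X$ and a finite set $D$. We use repeatedly two facts on seminorms on $\R^D$: a pointwise bounded sequence has a convergent subsequence, and pointwise convergence is uniform on bounded sets.

\begin{definition}
An array in $Y$ is a bounded sequence of linear maps $T_n:\R^D\to Y\cap c_{00}$, whose supports move to infinity, such that $\lim_n\nrm{T_na}_{j,l}$ exists for all $a,j,l$. Its profile is the sequence of seminorms $P=(P_j)_{j\ge0}$ given by
$$
P_j(a)=\theta^j\sup_l\lim_n\nrm{T_na}_{j,l}.
$$
The array is exact if the limits do not depend on $l$. It is disjoint if each $T_n$ maps the unit vectors to disjointly supported vectors, possibly zero. We denote by $\Pi(Y)$ the set of profiles of exact disjoint arrays in $Y$.
\end{definition}

By \eqref{basic} the existence of the limits can always be achieved by passing to a subsequence, the numbers $P_j(a)$ are finite, and
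\begin{equation}\label{super}
c_kP_{j+k}\le P_j,\qquad \theta P_j\le P_{j+1}.
\end{equation}
The set $\Pi(Y)$ is closed under positive multiples and, by a diagonal argument, under pointwise limits. For a nonnegative sequence $P$ define $AP$ by
$$
(AP)_0=\sup_{k\ge1}c_kP_{k-1},\qquad (AP)_j=P_{j-1},\quad j\ge1.
$$
The map $A$ is monotone, positively homogeneous and subadditive, and it commutes with finite maxima. If $P$ satisfies \eqref{super}, then $(AP)_0\le P_0/\theta$. Moreover, induction and the inequality $c_nc_m\le c_{n+m}$ give
\begin{equation}\label{power}
(A^mP)_0=\sup_{i\ge0}c_{m+i}P_i,\qquad m\ge0.
\end{equation}
The next lemma shows that $A$ describes the effect of averaging.

\begin{lemma}\label{average}
Let $P^1,\dots,P^r$ be profiles of arrays in $Y$. Then $Q=A(P^1+\dots+P^r)$ is the profile of an exact array whose maps are linear combinations of the given maps. This array is disjoint if the given ones are.
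\end{lemma}

\begin{proof}
We consider only $a\in[-1,1]^D$. Let $B$ bound the norms of the images of such $a$ under all the given maps. Fix $N$. Choose $l_0$ such that, for $j\le N$, each supremum over $l$ defining $\theta^{-j}P^s_j(a)$ is attained at $l_0$ up to $1/(2N)$. Put $m_0=rNl_0$. Choose inductively a scale and maps $U_1,\dots,U_{rN}$, taken from the $r$ arrays in cyclic order, such that $x_i=U_ia$ is supported in $I_i$ and
\begin{align*}
\nrm{x_i}_{j,l_0}&\ge\theta^{-j}P_j^{s(i)}(a)-1/N,\qquad j\le N,\\
\nrm{x_i}_{j,m_{i-1}}&\le\theta^{-j}P_j^{s(i)}(a)+1/N,\qquad j\le K_i.
\end{align*}
Here $U_i$ comes from the array number $s(i)$. Put $T_N=(\theta N)^{-1}\sum_iU_i$ and $x=\sum_ix_i$.

By \eqref{basic}, $\nrm x_k\ge N\theta^{1-k}Q_k(a)-r$ for $1\le k\le N$. Hence $\liminf_N\theta^k\nrm{T_Na}_k\ge Q_k(a)$ for $k\ge1$. Since $\nrm\cdot\ge\theta_k\nrm\cdot_k$, this holds also for $k=0$.

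If $F\in\mc S_k$, $k\geq 1$, and $\min F\le m_{i-1}$, then $\sigma(F,x_i)\le\nrm{x_i}_{k-1,m_{i-1}}$. Let $E$ be an interval and $J=\{i:I_i\subset E\}$. At most two further vectors $x_i$ meet $E$. So Lemma \ref{head} gives, for every $k\ge1$,
$$
\theta_k\nrm{Ex}_k\le4B+\theta_k\sum_{i\in J}\Big(\theta^{1-k}P^{s(i)}_{k-1}(a)+\frac1N\Big)\le\frac{\#J}{r}\,\theta c_kQ_k(a)+B',
$$
where $B'=4B+r+\theta Q_0(a)$. Consequently $\nrm{Ex}\le\frac{\#J}r\theta Q_0(a)+B'$. Summing these estimates over $l$ successive intervals, we get $\limsup_N\theta^k\nrm{T_Na}_{k,l}\le Q_k(a)$ for all $k\ge0$ and all $l$.
\end{proof}

\begin{definition}
A normalized block sequence $(y_n)$ is flat if $\theta^j\nrm{y_n}_j\to1$ for every $j$.
\end{definition}

When $D$ is a singleton we identify $P_j$ with the number $P_j(1)$. We put $\one=(1,1,\dots)$.

\begin{proposition}\label{flat}
We have $\one\in\Pi(Y)$. In particular every block subspace contains a flat sequence.
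\end{proposition}

\begin{proof}
By Lemma \ref{average} there is $P\in\Pi(Y)$ with $P_0>0$, and all $A^mP$ belong to $\Pi(Y)$. Let $u_m=(A^mP)_0$, so that $(A^mP)_j=u_{m-j}$ for $j\le m$. By \eqref{super} and \eqref{power} we have $c_1u_m\le u_{m+1}\le u_m/\theta$ and $u_m\ge c_mP_0$. Thus $\rho=\limsup_mu_m^{1/m}$ lies in $[1,1/\theta]$.

Apply Lemma \ref{folner} to $v_m=\rho^{-m}u_m$ and put
$$
Q=V^{-1}\sum_{m=a}^b\rho^{-m}A^mP.
$$
Then $|\rho^jQ_j-1|\le\e$ for $j\le L$. Also $c_1\le(AQ)_0\le\rho(1+\e)$, by subadditivity of $A$ and the case $j=-1$. By Lemma \ref{average}, $AQ\in\Pi(Y)$. Letting $L\to\infty$ and $\e\to0$ we obtain
$$
P'=(\kappa,1,\rho^{-1},\rho^{-2},\dots)\in\Pi(Y)\qquad\text{for some } 0<\kappa\le\rho.
$$

Now repeat the argument with $P'$ in place of $P$. As $P'$ is bounded, \eqref{power} shows that the new value of $\rho$ is $1$. We get $P''=(\kappa',1,1,\dots)\in\Pi(Y)$ with $\kappa'\le1$. By \eqref{power}, $d_{m+1}\le(A^mP'')_0\le d_m$. Hence $A^MP''/d_M\to\one$ along $\M$, by \eqref{slow}.
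\end{proof}

We now construct copies of $\ell_\infty^D$ on which all the norms $\nrm\cdot_j$, $j\le K$, are prescribed.

\begin{proposition}\label{cube}
Assume $c_n\to0$ and let $h:D\to\{0,\dots,K\}$. There are disjointly supported vectors $v_\al\in Y\cap c_{00}$, $\al\in D$, with supports as far out as we wish, such that for all $a\in\R^D$ and $j\le K$
$$
\frac12\max_\al|a_\al|d_{h(\al)-j}\le\theta^j\Big\|\sum_\al a_\al v_\al\Big\|_j\le6\max_\al|a_\al|d_{h(\al)-j}.
$$
\end{proposition}

\begin{proof}
We may assume that $D=\{1,\dots,r\}$ and that $h$ is nondecreasing. Put $\de=d_K$. Call a sequence $G$ of seminorms \textit{attainable} if some $P\in\Pi(Y)$ satisfies $P\ge G$ on $\R^D$ and $P\le5G$ on $[\de,1]^D$. Attainability is preserved by $A$. It is also preserved by pointwise limits, by compactness, since $P_j(a)\le\nrm a_\infty P_j(1,\dots,1)$ for $P\in\Pi(Y)$.

If $P$ satisfies \eqref{super} and is nondecreasing in $j$, then \eqref{super} and \eqref{power} give, for all $i,j,M\ge0$,
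\begin{equation}\label{mono}
d_{i-j}P_i\le P_j,\qquad (A^MP)_j=\sup_{i\ge M}d_{i-j}P_{i-M}.
\end{equation}
In particular $A^MP$ is nondecreasing, and $(A^M\one)_j=d_{M-j}$.

\smallskip
STEP 1. Take $M_1<\dots<M_r$ in $\M$, and let $L_\al>M_\al$ be the least integer with $d_{L_\al-M_\al}\le2^{-\al}d_{M_\al}$. Assume that
\begin{equation}\label{fast}
2rd_{M_1}\le\de,\qquad 2d_{M_{\al+1}}\le\de d_{M_\al},\qquad d_{M_\beta-L_\al}\le2d_{M_\beta}\quad(\al<\beta).
\end{equation}
By \eqref{slow} and $d_n\to0$, this holds whenever each $M_\al$ is large enough in terms of the preceding ones. Put $b_\al=|a_\al|/d_{M_\al}$. We show that $G=\max_\al b_\al A^{M_\al}\one$ is attainable.

Let $M_0=0$ and $R^{r+1}=Q^{r+1}=0$. For $\al=r,\dots,1$ define
$$
R^\al=A^{M_\al-M_{\al-1}}(b_\al\one+R^{\al+1}),\qquad Q^\al=A^{M_{\al-1}}R^\al.
$$
As functions of $a$, these belong to $\Pi(Y)$ by Proposition \ref{flat} and Lemma \ref{average}. They are nondecreasing in $j$. Monotonicity and subadditivity of $A$ give $Q^1\ge G$ and $Q^\al_j\le\sum_{\beta\ge\al}b_\beta d_{M_\beta-j}$. By \eqref{mono},
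$$
Q_j^\al=\sup_{i\ge M_\al}d_{i-j}(b_\al+Q_i^{\al+1}).
$$
Let $a\in[\de,1]^D$. By \eqref{fast} we have $b_{\al+1}\ge2b_\al$, and $Q_i^{\al+1}\le2r\le b_\al$ for $i\le L_\al$. We treat $i\le L_\al$ and $i>L_\al$ separately and use the first part of \eqref{mono} for the latter. This yields
$$
Q_j^\al\le\max\{2b_\al d_{M_\al-j},\,Q_j^{\al+1}\}+b_\al d_{L_\al-j}.
$$
Therefore $Q^1_j\le2G_j+\sum_\al b_\al d_{L_\al-j}$. The terms with $M_\al\le j$ add up to at most $2G_j$, because $b_\al$ grows geometrically. A term with $M_\al>j$ is at most $2^{-\al}b_\al d_{M_\al}\le2^{-\al}G_j$. Hence $Q^1\le5G$.

\smallskip
STEP 2. By \eqref{slow}, $A^{M+i}\one/d_M\to\one$ along $\M$ for each $i$. Starting from $G$, let $M_r\to\infty$ in $\M$ and apply $A^{h(r)-h(r-1)}$. Then let $M_{r-1}\to\infty$ and apply $A^{h(r-1)-h(r-2)}$, and so on. At the end let $M_1\to\infty$ and apply $A^{h(1)}$. We conclude that $H=\max_\al|a_\al|A^{h(\al)}\one$ is attainable, say by $P$.

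If $\nrm a_\infty=1$, then $H_j(a)\ge\de$. So replacing each $a_\al$ by $\max\{|a_\al|,\de\}$ does not change $H_j(a)$, and it does not decrease $P_j(a)$. Thus $H\le P\le5H$ everywhere. Any sufficiently late map of an exact disjoint array with profile $P$ gives the vectors $v_\al$.
\end{proof}

\section{Quasiminimality in the spaces $T[(\mc S_n,\theta_n)_n]$}

The aim of this section is the following result.

\begin{theorem}\label{seq}
Any two flat sequences in a regular space $T[(\mc S_n,\theta_n)_n]$ have equivalent subsequences. Hence every such space is sequentially minimal.
\end{theorem}

We use an idea from \cite[Section 4]{mp}: lowering by one the order of the splitting inside each block costs only a constant, and makes room for additional pieces. We need it in an abstract form. In this section and the next, $C=4/\theta_1$.

\begin{lemma}\label{dom}
Fix a scale and vectors $x_n$ with $\supp x_n\subset I_n$. Let $\nu_j(J)\ge0$ be defined for $j\ge0$ and finite intervals $J$, and be nondecreasing with respect to inclusion. Assume that, with $n=\min J$,
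\begin{enumerate}
\item $\nrm{x_n}_j\le\nu_j(\{n\})$ for $j\le K_n$,
\item $\sum_{s=1}^l\nu_j(J_s)\le\nu_{j+1}(J)$ for disjoint subintervals $J_1,\dots,J_l$ of $J$ with $l\le3m_{n-1}$,
\item $\theta_k\nu_k(J)\le\nu_0(J)$ for $1\le k\le K_n$.
\end{enumerate}
Then $\nrm{x_J}_j\le C\nu_j(J)$ for all $J$ and all $j\le K_{\min J}$.
\end{lemma}

\begin{proof}
Put $C_0=2/\theta_1$. Let $\mu(J)$ be the largest sum of the values of $\nu_0$ on at most two disjoint subintervals of $J$. We prove by induction on $\#J$ that
\begin{itemize}
\item[(a)] $\nrm{x_J}\le C_0\mu(J)$,
\item[(b)] $\sigma(F,x_J)\le C_0\nu_k(J)$ if $F\in\mc S_k$, $1\le k\le K_{\min J}$ and $\min F\le m_{\min J-1}$.
\end{itemize}

If $\nrm{x_J}=\nrm{x_J}_\infty$, then (a) follows from (1). Otherwise $\nrm{x_J}=\theta_k\sigma(F,x_J)$ for some $F\in\mc S_k$ contained in $\supp x_J$. The interval $J'$ of Lemma \ref{head} is then shorter than $J$. That lemma, (b) for $J'$, (1) and (3) give
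$$
\nrm{x_J}\le2\max_{n\in J\setminus J'}\nu_0(\{n\})+C_0\nu_0(J')\le C_0\mu(J),
$$
where the second term is omitted if $J'=\emptyset$.

We prove (b) by induction on $k$. Write $F$ as a union of successive sets $F_1,\dots,F_l\in\mc S_{k-1}$ with $l\le\min F$. Mark $n\in J$ if $I_n$ contains some $\min F_s$. There are at most $l-1$ marked indices, and the other indices form at most $l$ intervals $R$. For a marked $n$,
$$
\sigma(F,x_n)\le\theta_1^{-1}\nrm{x_n}_{k-1}\le C_0\nu_{k-1}(\{n\}).
$$
For each $R$ we have $\sigma(F,x_R)=\sigma(F_s,x_R)$, where $s$ is the last index with $\min F_s\le m_{\min R-1}$. This is at most $C_0\mu(R)$ if $k=1$, by (a), and at most $C_0\nu_{k-1}(R)$ if $k>1$. Altogether we use at most $3l$ disjoint intervals, so (2) gives (b).

The assertion for $j=0$ follows from (a). Let $j\ge1$ and $F\in\mc S_j$ with $\min F\in I_n$, $n\in J$. Applying (1) to $x_n$ and (b) to the part of $J$ after $n$, we get $\sigma(F,x_J)\le(1+C_0)\nu_j(J)$.
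\end{proof}

\begin{corollary}\label{compare}
Fix a scale and $i\ge0$. Let $x_n,z_n$ be supported in $(3m_{n-1},m_n]$, and let $\nrm{x_n}_j\le\nrm{z_n}_{j+i}$ for $j\le K_n$. Then $\nrm{x_J}_j\le C\nrm{z_J}_{j+i}$ for every finite interval $J$ and every $j\le K_1$.
\end{corollary}

\begin{proof}
By \eqref{basic}, Lemma \ref{dom} applies to $\nu_j(J)=\nrm{z_J}_{j+i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
Choose inductively a scale and subsequences $(y_n)$, $(z_n)$ of the given sequences, supported in $(3m_{n-1},m_n]$, such that $\theta^j\nrm{y_n}_j$ and $\theta^j\nrm{z_n}_j$ lie in $[1/2,2]$ for $j\le K_n$. By Corollary \ref{compare} they are $4C$-equivalent. Sequential minimality now follows from Proposition \ref{flat}.
\end{proof}

\section{Minimality in the spaces $T[(\mc S_n,\theta_n)_n]$}

\begin{theorem}\label{main}
Let $X=T[(\mc S_n,\theta_n)_n]$ be regular.
\begin{enumerate}
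\item $X$ contains a minimal subspace if and only if $\theta_n/\theta^n\to0$. In this case one block subspace of $X$ embeds into every subspace of $X$.
\item $X$ is minimal if and only if $\theta=1$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the embeddings}

\begin{definition}
A block sequence $(y_n)$ is tame if there is a constant $C_1$ such that for every $K$ there is $N$ with
$$
\theta^j\nrm x_j\le C_1\theta^k\nrm x_k\qquad\text{for } 0\le j\le k\le K,\quad x\in\operatorname{span}(y_n)_{n\ge N}.
$$
\end{definition}

If $\theta=1$, the basis $(e_n)$ is tame by \eqref{basic}. In general we have the following.

\begin{lemma}\label{tame}
Every flat sequence has a tame subsequence.
\end{lemma}

\begin{proof}
Choose a scale and a subsequence with $\supp y_n\subset(3m_{n-1},m_n]$ and $\theta^j\nrm{y_n}_j\in[1/2,2]$ for $j\le2K_n$. Let $x=\sum_{n\ge N}a_ny_n$ and $i\le K_N$. Apply Corollary \ref{compare} to $x_n=a_ny_n$ and $z_n=4\theta^ia_ny_n$, $n\ge N$. We get $\nrm x_j\le4C\theta^i\nrm x_{j+i}$ for $j\le K_N$.
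\end{proof}

For $1\le p<\infty$, the $p$-convexification $X^{(p)}$ is the completion of $c_{00}$ under the norm $\nrm{\,|x|^p}^{1/p}$. Let $x^{1/p}$ denote the coordinatewise root of $x$, with the signs kept. For a block subspace $Y=[u_n]$ of $X$ put $Y^{(p)}=[u_n^{1/p}]$. Every block subspace of $X^{(p)}$ has this form, and $v^{1/p}\in Y^{(p)}$ for $v\in Y\cap c_{00}$.

\begin{proposition}\label{embed}
Assume $c_n\to0$. Let $(y_n)$ be tame, $W=[y_n]$ and $1\le p<\infty$. Then $W^{(p)}$ embeds into $Y^{(p)}$ for every block subspace $Y$ of $X$.
\end{proposition}

\begin{proof}
Put $N_j(x)=\theta^j\nrm{\,|x|^p}_j$. Each $N_j^{1/p}$ is a norm on $c_{00}$.

\begin{claim}\label{local}
For every $K$ there is $n(K)$, independent of $Y$, with the following property. For each finite dimensional $E\subset\operatorname{span}(y_n^{1/p})_{n\ge n(K)}$ there is a linear map $T:E\to Y^{(p)}\cap c_{00}$, supported as far out as we wish, such that
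$$
\tfrac14N_j(x)\le N_j(Tx)\le12C_1N_j(x),\qquad x\in E,\ j\le K.
$$
\end{claim}

Choose $K'$ such that for each $0\le i\le K$ there is $k\in[i,K']$ with $d_i\le2c_k$. Let $n(K)$ be given by tameness for $K+K'$. Then
\begin{equation}\label{levels}
d_{i-j}N_i(x)\le2C_1N_j(x),\qquad x\in E,\quad i,j\le K.
\end{equation}
For $i\le j$ this is tameness. For $i>j$ take $k\in[i-j,K']$ with $d_{i-j}\le2c_k$, and use $N_i(x)\le C_1N_{j+k}(x)$ and $c_kN_{j+k}(x)\le N_j(x)$.

Choose a finite family $(f_\al)_{\al\in D}$ of functionals on $E$ and a map $h:D\to\{0,\dots,K\}$ such that
$$
\tfrac12N_j(x)\le\max_{h(\al)=j}|f_\al(x)|^p\le N_j(x),\qquad x\in E,\ j\le K.
$$
Take $v_\al$ from Proposition \ref{cube} and put $Tx=\sum_\al f_\al(x)v_\al^{1/p}$. By disjointness, $N_j(Tx)=\theta^j\nrm{\sum_\al|f_\al(x)|^pv_\al}_j$. The Claim now follows from Proposition \ref{cube} and \eqref{levels}.

\smallskip
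Put $m_{-1}=m_0=1$. We construct increasing sequences $(n_s)$, $(m_s)$, $(K_s)$, $s\ge1$, and maps $T_s$ on the spaces $E_s=\operatorname{span}\{y_n^{1/p}:n_s\le n<n_{s+1}\}$, such that
\begin{itemize}
\item $\theta_{K_s}m_{s-2}\le1$, $n_s\ge n(K_s)$, and $T_s$ satisfies Claim \ref{local} for $K_s$,
\item $E_s$ is supported in $(3m_{s-2},m_s]$ and $T_sE_s$ is supported in $(3m_{s-1},m_s]$.
\end{itemize}
First choose $K_1,n_1,K_2,n_2$. At step $s\ge1$ the space $E_s$ is known, and we choose $T_s$, $m_s$, $K_{s+2}$, $n_{s+2}$, in this order.

The even indices $s$ form a scale, and so do the odd ones. Let $x_s\in E_s$. On each of the two scales apply Corollary \ref{compare}, in both directions, to suitable multiples of $|x_s|^p$ and $|T_sx_s|^p$. It follows that $\sum x_s\mapsto\sum T_sx_s$ is an isomorphic embedding on the span of the even $E_s$ and on the span of the odd $E_s$. These two spans are disjointly supported, and so are their images. By unconditionality the map embeds $[y_n^{1/p}]_{n\ge n_1}$ into $Y^{(p)}$.

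Finally, $n_1$ does not depend on $Y$. So we may carry out the construction in a tail of $Y$ of codimension $n_1-1$ and extend the embedding to $W^{(p)}$.
\end{proof}

A space with a basis is \textit{asymptotic $\ell_p$} if the normalized block sequences $n\le x_1<\dots<x_n$ are uniformly equivalent to the unit vector bases of $\ell_p^n$.

\begin{corollary}\label{question}
Let $\theta=1$, for example $\theta_n=1/(n+1)$. For every $1\le p<\infty$, $X^{(p)}$ is a minimal asymptotic $\ell_p$ space. It does not contain $\ell_p$, and hence it does not embed into $\ell_p$.
\end{corollary}

\begin{proof}
Here $c_n=\theta_n\to0$ and the basis is tame, so $X^{(p)}$ is minimal by Proposition \ref{embed}. It is asymptotic $\ell_p$ since $X$ is asymptotic $\ell_1$. A copy of $\ell_p$ would give a block sequence $(x_n)$ equivalent to the basis of $\ell_p$. Then $(|x_n|^p)$ would span $\ell_1$ in the reflexive space $X$.
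\end{proof}

\subsection{Obstructions to minimality}

Under the additional assumption $\inf_nc_n>0$, subspaces with the following property were found in \cite[Theorem 35]{klmt}.

\begin{proposition}\label{notmin}
Assume $\theta<1$ and $d_1<1$, and let $(y_n)$ be tame. Then no subsequence of $(e_n)$ is equivalent to a sequence in $[y_n]$.
\end{proposition}

\begin{proof}
Suppose the contrary. As $(e_n)$ is weakly null, some subsequence $(e_{k_n})$ is $\lambda$-equivalent to a block sequence $(w_n)$ of $(y_n)$. We may assume that the maps $(a,b)\mapsto ae_{k_n}+bw_n$ form an array in $X$. Its profile $P$ satisfies $P_j(1,0)=\theta^j$. By tameness there is $\de>0$ with $P_j(0,1)\ge\de$ for all $j$.

Put $Q^1=AP$ and $Q^{L+1}=A(P+Q^L)$. Define $B$ by $B=d_1B+(1-\theta)^{-1}$. Induction on $L$ gives
$$
Q^L_j(1,0)\le d_1B+\sum_{0\le i<j}\theta^i\le B\quad(j\ge0),\qquad Q_j^L(0,1)\ge L\de\quad(j\ge L).
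$$
By Lemma \ref{average}, $A^MQ^L$ is the profile of an exact array made of linear combinations of the original maps. Hence, by \eqref{power},
$$
L\de\,d_{M+L}\le(A^MQ^L)_0(0,1)\le\lambda(A^MQ^L)_0(1,0)\le\lambda Bd_M.
$$
By \eqref{slow} we get $L\de\le\lambda B$ for every $L$, a contradiction.
\end{proof}

A normalized basis $(y_n)$ is \textit{strongly asymptotic $\ell_1$} if there is a constant $B$ such that, for every $N$, any $N$ normalized disjointly supported vectors in a far enough tail are $B$-equivalent to the basis of $\ell_1^N$. By \cite[Theorem 1]{dfko}, a minimal space with such a basis embeds into $\ell_1$.

\begin{proposition}\label{strong}
If $c=\limsup_nc_n>0$, then every flat sequence has a strongly asymptotic $\ell_1$ subsequence.
\end{proposition}

\begin{proof}
Note that $d_n\searrow c$. Fix $r\ge1$ with $d_1^r\le c$. This is possible because $d_1=1$ implies $c=1$. Choose inductively a scale, increasing integers $k_n\ge(r+1)K_n$ and a subsequence $(y_n)$ such that
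\begin{gather*}
d_{K_n}\le(1+2^{-n})c,\qquad c\le(1+2^{-n})c_{k_n},\\
\supp y_n\subset(nm_{n-1},m_n],\qquad \tfrac12\le\theta^j\nrm{y_n}_j\le2\quad(j\le k_n).
\end{gather*}
We first dominate the norm of $[y_n]$ by a norm in which the order of splitting depends only on the position. This will allow us to split several vectors at once.

\smallskip
STEP 1. For a $1$-unconditional norm $f$ on $c_{00}$ define the norm
$$
\Lambda f(a)=\max\Big\{\nrm a_\infty,\ \theta\max\sum_{s=1}^lf(J_sa)\Big\},
$$
where $J_1<\dots<J_l$ range over intervals with $l\le3m_{\min J_1-1}$. The map $\Lambda$ is monotone, and $\Lambda f(a)$ depends only on the values of $f$ at restrictions of $a$. Moreover $t\Lambda f\le\Lambda(tf)$ for $0<t\le1$, and $\Lambda(tf)\le t\Lambda f$ for $t\ge1$. Write $a_{\ge n}=[n,\infty)a$. Let $f$ be the solution of
$$
f(a)=\max\Big\{\nrm a_\infty,\ \max_n\max_{1\le k\le K_n}c_k\Lambda^kf(a_{\ge n})\Big\}
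$$
obtained as the increasing limit of the iterates $f_s$, starting from $f_0=\nrm\cdot_\infty$. It is bounded by the $\ell_1$-norm. Lemma \ref{dom}, with $\nu_j(J)=2\theta^{-j}\Lambda^jf(Ja)$, gives
\begin{equation}\label{model}
\Big\|\sum_na_ny_n\Big\|\le2Cf(a).
\end{equation}
We have $f\le\Lambda f$. Indeed, suppose that $f_s\le\Lambda f$ and $k\le K_n$. On vectors supported in $[n,\infty)$ we get
$$
c_k\Lambda^kf_s\le c_k\Lambda^{k+1}f\le\Lambda(c_k\Lambda^kf)\le\Lambda f,
$$
and so $f_{s+1}\le\Lambda f$. Thus $\Lambda^jf$ is nondecreasing in $j$.

\smallskip
STEP 2. Put
$$
g(a)=\max\{\nrm a_\infty,\ c\max_n\Lambda^{K_n}f(a_{\ge n})\}.
$$
Then $cf\le g$. On vectors supported in $[n,\infty)$ we have $c\Lambda^{K_n}f\le\Lambda(c\Lambda^{K_n}f)\le\Lambda g$, so $g\le\Lambda g$.

Fix $K\ge1$ and let $\lambda=d_K/c\ge1$. Separating $k>K$ from $k\le K$ in the equation for $f$, we get $f\le\max\{\lambda g,\,d_1\Lambda^Kf\}$. Hence an estimate $f\le t\Lambda^sg$ with $t\ge1$ implies $f\le\max\{\lambda,d_1t\}\Lambda^{s+K}g$. Starting from $t=1/c$, $s=0$, after $r$ steps we reach $f\le\lambda\Lambda^{rK}g$.

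If $a$ is supported in an interval $J$, only $n\in J$ are needed in the definition of $g(a)$. Using the last estimate with $K=K_n$ we obtain
\begin{equation}\label{normal}
g(a)\le\max\{\nrm a_\infty,\ \max_{n\in J}(1+2^{-n})c\,\Lambda^{k_n}g(a_{\ge n})\}.
\end{equation}

\smallskip
STEP 3. Fix $N$ and put $L=N+2N^2$. Let $a^1,\dots,a^N\in c_{00}$ be disjointly supported in $[3NL,\infty)$. Put $a=\sum_ia^i$, $x_n=a_ny_n$ and
$$
\Phi_j(J)=\sum_{i=1}^N\Lambda^jg(Ja^i),\qquad B_n=2\prod_{s\ge n}(1+2^{-s})^2.
$$
We show by induction on $\#J$ that for intervals $J$ with $n=\min J\ge3NL$
\begin{itemize}
\item[(a)] $\Phi_0(J)\le B_n\nrm{x_J}_{0,L}$,
\item[(b)] $\Phi_j(J)\le B_n\theta^j\nrm{x_J}_{j,2N}$ for $1\le j\le k_n$.
\end{itemize}
In both cases we select points $n_1,\dots,n_N\in J$ and remove them from $J$. We denote by $R$ the maximal remaining intervals which follow a removed point. There are at most $N$ of them, and they are shorter than $J$. By the triangle inequality we may estimate the contributions of the removed points and of the intervals $R$ separately.

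For (a), choose $n_i$ at which the maximum in \eqref{normal} is attained for $Ja^i$, either in the first or in the second term. By disjointness, a removed point $s$ contributes at most $2|a_s|\le B_n\nrm{x_s}$. Only the indices $i$ with $n_i<\min R$ contribute on $R$. So, with $k=k_{\min R}$, the inductive hypothesis (b) bounds the contribution of $R$ by
$$
(1+2^{-n})c\,\Phi_k(R)\le(1+2^{-n})^2B_{n+1}\theta_k\nrm{x_R}_{k,2N}\le B_n\nrm{x_R}_{0,2N}.
$$
The total number of pieces is at most $L$, and (a) follows.

For (b), choose $n_i$ such that $\Lambda^jg(Ja^i)$ equals either $|a^i_{n_i}|$ or $\theta\sum_s\Lambda^{j-1}g(J^i_sa^i)$, where $(J^i_s)_s$ is a partition of $J\cap[n_i,\infty)$ into at most $3m_{n_i-1}$ intervals. A removed point $s$ contributes at most $|a_s|\le2\theta^j\nrm{x_s}_j$. On $R$ the relevant partitions have a common refinement into at most $3Nm_{\min R-1}$ intervals $R'$. So $R$ contributes at most
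$$
\theta\sum_{R'}\Phi_{j-1}(R')\le B_n\theta^j\sum_{R'}\nrm{x_{R'}}_{j-1,L}\le B_n\theta^j\nrm{x_R}_j.
$$
The last step uses \eqref{basic} and $3NLm_{\min R-1}\le\min\supp y_{\min R}$. This proves (b).

Finally \eqref{model}, $cf\le g$, (a) and \eqref{basic} give
$$
\sum_{i=1}^N\Big\|\sum_na^i_ny_n\Big\|\le\frac{2CB_1}{c}\Big\|\sum_na_ny_n\Big\|_{0,L}\le\frac{2CB_1}{c\,\theta_1}\Big\|\sum_na_ny_n\Big\|.
$$
The constant does not depend on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be spanned by a tame sequence, which exists by Proposition \ref{flat} and Lemma \ref{tame}. If $c_n\to0$, then $W$ embeds into every subspace of $X$ by Proposition \ref{embed}. In particular $W$ is minimal.

If $c_n\not\to0$, take $(y_n)$ from Proposition \ref{strong}. Suppose that $X$ has a minimal subspace. By Theorem \ref{seq} some subsequence of $(y_n)$ embeds into it, and so spans a minimal space. By the result of \cite{dfko} quoted above this space embeds into $\ell_1$, contradicting reflexivity. This proves (1).

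If $\theta=1$, then $X$ is minimal by Corollary \ref{question}. Conversely, let $X$ be minimal. Then $c_n\to0$ by (1), so $d_1<1$. Since $X$ embeds into $W$, Proposition \ref{notmin} forces $\theta=1$.
\end{proof}

\section{Quasiminimality for arbitrary regular families}

We now turn to a general mixed Tsirelson space $X=T[(\mc M_k,\theta_k)_k]$.

\begin{theorem}\label{general}
For any regular families $(\mc M_k)$ and any null sequence $(\theta_k)\subset(0,1)$, the space $T[(\mc M_k,\theta_k)_k]$ is quasiminimal.
\end{theorem}

For a regular family $\mc F$ and $A\in\mc F$ define the countable ordinal
$$
\rk_{\mc F}A=\sup\{\rk_{\mc F}(A\cup\{m\})+1:\ m>A,\ A\cup\{m\}\in\mc F\},
$$
and put $\rk\mc F=\rk_{\mc F}\emptyset$. By induction, $\rk_{\mc F}A$ does not decrease when $A$ is replaced by a subset or a spreading. Hence for $\beta\le\rk_{\mc F}A$ the family
$$
\mc F(A,\beta)=\{F>A:\ A\cup F\in\mc F,\ \rk_{\mc F}(A\cup F)\ge\beta\}
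$$
is a regular subfamily of $\mc F$. Another induction gives $\beta+\rk_{\mc F(A,\beta)}F=\rk_{\mc F}(A\cup F)$. So the countable collection $\mathfrak F$ of all families $\mc M_k(A,\beta)$ is closed under this operation. A family of finite rank $l$ is contained in $\mc A_l$, and a family of rank at least $l$ contains all $l$-element sets which lie far enough out.

If all ranks are finite and $\theta_k\rk\mc M_k\le1$ for all $k$, then $X=c_0$. We exclude this case. Then some $\mc M_k$ contains all far enough $l$-element sets for some $l>1/\theta_k$. Iterating the resulting lower estimate, we see that the norm of a sum of $N$ successive normalized vectors tends to infinity with $N$, uniformly in the vectors.

\begin{definition}
Let $w$ be a positive nondecreasing function on the set of nonzero ranks of members of $\mathfrak F$. A normalized block sequence $(y_n)$ is $w$-flat if there is $C$ such that for each $\mc F\in\mathfrak F$ of nonzero rank and all large $n$
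\begin{equation}\label{wflat}
C^{-1}w(\rk\mc F)\le\nrm{y_n}_{\mc F}\le Cw(\rk\mc F).
\end{equation}
\end{definition}

Theorem \ref{general} is a consequence of the next two propositions.

\begin{proposition}\label{equiv}
Any two $w$-flat sequences have equivalent block sequences.
\end{proposition}

\begin{proposition}\label{exist}
There is $w$ such that every block subspace of $X$ contains a $w$-flat sequence.
\end{proposition}

\subsection{The equivalence}

The use of long sums to absorb exceptional vectors comes from \cite[Section 3]{mp}. By unconditionality we may assume here that all vectors and functionals have nonnegative coordinates.

The inductive construction of $\phi\in\mc K$ is recorded by a finite tree $(\phi_t)$, its \textit{tree-analysis}. The root is $\phi$ and the terminal nodes are coordinate functionals. Any other $\phi_t$ is $\theta_{k(t)}$ times the sum of its immediate successors, and the minima of their supports form a set in $\mc M_{k(t)}$. We put $\pi_t=\prod_{s\prec t}\theta_{k(s)}$, the product being over the strict predecessors of $t$.

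\begin{lemma}\label{reduce}
Let $(u_n)$ be a normalized block sequence, $m_0=1$ and $m_n=\max\supp u_n$. Partition the indices into finite intervals $B_j$. Let $(K_n)$ be increasing, with $\theta_km_{n-1}\le1/\#B_j$ for $n\in B_j$ and $k>K_n$. Let $\phi\in\mc K$ be supported in $\bigcup_n\supp u_n$. Then there are sets $G,H$ of indices and nodes $t_n$, $n\in G\cup H$, such that
\begin{enumerate}
\item the set $J_n$ of immediate successors of $t_n$ supported in $\supp u_n$ is nonempty,
\item $k(t)\le K_n$ for $n\in G$ and $t\preceq t_n$,
\item the nodes $t_n$, $n\in H$, are distinct and pairwise incomparable,
\end{enumerate}
and for all $a_n\ge0$
$$
\phi\Big(\sum_na_nu_n\Big)\le2\sum_{n\in G}a_n\pi_{t_n}\phi_{t_n}(u_n)+2\sum_{n\in H}a_n\pi_{t_n}+8\sum_j\max_{n\in B_j}a_n.
$$
\end{lemma}

\begin{proof}
We may assume that $\phi$ is not a coordinate functional, and we consider only those $n$ with $\phi(u_n)\ne0$. Look at the minimal nodes having an immediate successor supported in $\supp u_n$. They are successive and cover $\supp\phi\cap\supp u_n$. None of them, unless it is the root, is supported in $\supp u_n$. So there are at most two of them, and one of them, $t_n$, satisfies $\phi(u_n)\le2\pi_{t_n}\phi_{t_n}(u_n)$.

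Discard $n\in B_j$ if $k(t)>K_{\min B_j}$ for some $t\prec t_n$. For such $n$ we have $\pi_{t_n}\le1/\#B_j$. Put into $G$ the remaining $n$ with $k(t_n)\le K_n$.

For the indices still left in $B_j$, the nodes $t_n$ are equal or incomparable. Discard $n$ if $t_n=t_{n'}$ for another such index $n'>n$. In this case $\phi_{t_n}(u_n)\le\theta_{k(t_n)}m_{n'-1}\le1/\#B_j$. The remaining nodes are successive. Discard the first and the last of them, and put the other indices into $H$. Their nodes are supported within the range of $u_{B_j}$, which gives (3). The discarded indices of $B_j$ contribute at most $(2+2+4)\max_{B_j}a_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equiv}]
Write an ordinal as $\gamma=\omega^{\eta_1}+\dots+\omega^{\eta_s}$ with $\eta_1\ge\dots\ge\eta_s$. We call the partial sums, including $0$ and $\gamma$, the \textit{initial sums} of $\gamma$. If $\gamma=\beta+\de$ and $\beta_0$ is the largest initial sum not exceeding $\beta$, then $\gamma=\beta_0+\de$.

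Let $C$ be a flatness constant for both sequences. Partition $\N$ into intervals $B_1<B_2<\dots$ of even lengths, so long that any sum of $\#B_j/2$ successive normalized vectors has norm at least $2^j$. We choose $K_1,u_1,K_2,u_2,\dots$ as in Lemma \ref{reduce}, taking the $u_n$ alternately from the two sequences. Let $\mathfrak F_n$ be the finite collection of families $\mc M_k(A,\beta)$ of nonzero rank such that $k\le K_n$, $A\subset[1,m_{n-1}]$, and $\beta$ is an initial sum of $\rk_{\mc M_k}A'$ for some $A'\subset[1,m_{n-1}]$. We take $u_n$ so far out that every $\mc F\in\mathfrak F_n$ contains $\{\min\supp u_n\}$ and satisfies \eqref{wflat} for $u_n$.

\begin{claim}\label{move}
Let $Z\subset\N$ be finite and $k\le K_{\min Z}$. Let $\emptyset\ne F_n\subset\supp u_n$, $n\in Z$, with $\bigcup F_n\in\mc M_k$. Then there are $F_n'\subset\supp u_{n+1}$ with $\bigcup F_n'\in\mc M_k$ and
$$
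\sigma(F_n',u_{n+1})\ge\max\{1,\,C^{-2}\sigma(F_n,u_n)\}.
$$
Moreover $F_n'=\{\min\supp u_{n+1}\}$ whenever $\#F_n=1$.
\end{claim}

We proceed from left to right and compute ranks of sets in $\mc M_k$. Let $A$ and $A'$ be the unions of the sets $F_i$, respectively $F_i'$, with $i<n$, and assume that $\rk A'\ge\rk A$. Put $\beta=\rk(A\cup F_n)$ and write $\rk A=\beta+\de=\beta_0+\de$ as above. Then $F_n$ belongs to $\mc M_k(A,\beta_0)\in\mathfrak F_n$, which has rank $\de\geq 1$. So $\sigma(F_n,u_n)\le Cw(\de)$. The family $\mc M_k(A',\beta)$ has rank at least $\de$ and belongs to $\mathfrak F_{n+1}$. Hence it contains a suitable $F_n'$, and $\rk(A'\cup F_n')\ge\beta$. This proves the Claim.

\smallskip
We show next that, with $C'=2C^2+6$,
\begin{equation}\label{shift}
\Big\|\sum_na_nu_n\Big\|\le C'\Big\|\sum_na_nu_{n+1}\Big\|+8\sum_j\max_{n\in B_j}|a_n|.
\end{equation}
Let $a_n\ge0$, and apply Lemma \ref{reduce} to a functional $\phi$ which norms the left side. For $n\in H$ replace $\phi_{t_n}$ by a functional which norms $u_{n+1}$ and is supported on it. Of the other nodes keep only the predecessors of these $t_n$. The order is preserved and the minima move to the right, so we get an element of $\mc K$. Hence $\sum_{n\in H}a_n\pi_{t_n}\le\nrm{\sum a_nu_{n+1}}$.

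Put $G_t=\{n\in G:t\preceq t_n\}$. For the nodes with $G_t\ne\emptyset$, working towards the root, we define $\psi_t\in\mc K$ supported in $\bigcup_{n\in G_t}\supp u_{n+1}$. The set $G_t$ splits into successive sets of two kinds. The first kind are the singletons $\{n\}$ with $t_n=t$, for which we put $F_n=\{\min\supp\phi_s:s\in J_n\}$. The second kind are the nonempty sets $G_s$, where $s$ is an immediate successor of $t$. For these we take $n=\min G_s$ and let $F_n$ consist of one point of $\supp\phi_s\cap\supp u_n$.

Each immediate successor of $t$ supplies at most one point, so $\bigcup F_n\in\mc M_{k(t)}$, and Claim \ref{move} gives sets $F_n'$. For each $n$ of the first kind take functionals which norm, and are supported on, the pieces into which $F_n'$ cuts $u_{n+1}$. Let $\psi_t$ be $\theta_{k(t)}$ times the sum of these functionals and of the $\psi_s$. The minima of the summands form a spreading of $\bigcup F_n'$, so $\psi_t\in\mc K$. The functional $\psi$ at the root satisfies, for $n\in G$,
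$$
\pi_{t_n}\phi_{t_n}(u_n)\le\pi_{t_n}\theta_{k(t_n)}\big(2+\sigma(F_n,u_n)\big)\le(2+C^2)\psi(u_{n+1}),
$$
where $F_n$ is the set used at $t_n$. This proves \eqref{shift}.

Let $y_j$ and $z_j$ be the sums of the $u_n$ over the odd and the even $n\in B_j$, respectively. By \eqref{shift},
\begin{align*}
\Big\|\sum b_jy_j\Big\|&\le C'\Big\|\sum b_jz_j\Big\|+8\sum|b_j|,\\
\Big\|\sum b_jz_j\Big\|&\le C'\Big\|\sum b_jy_j\Big\|+(C'+8)\sum|b_j|.
\end{align*}
Since $\nrm{y_j},\nrm{z_j}\ge2^j$, both norms are at least $\sum|b_j|$. So $(y_j)$ and $(z_j)$ are equivalent.
\end{proof}

\subsection{Families of finite rank}

This case runs parallel to the study of Krivine sets in \cite[Section 2]{mp}. The doubling operator below is borrowed from the standard proof of Krivine's theorem \cite{kr}.

\begin{proof}[Proof of Proposition \ref{exist} when all $l_k=\rk\mc M_k$ are finite]
Let $\tau\in[0,1)$ be the largest number with $\theta_kl_k^\tau\le1$ whenever $l_k\ge1$. We show that $w(l)=l^\tau$ works.

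Take a normalized block sequence $(x_n)$ in the given subspace which generates a spreading model. Using the order, transfer the norm of the model to the finitely supported functions on $(0,1)$, and complete. Define $\Delta e_t=e_{t/2}+e_{(t+1)/2}$, so that $\Delta^jv$ is a sum of $2^j$ successive copies of $v$. Put $U_m=\nrm{\Delta^me_{1/2}}$ and $\lambda=\limsup_mU_m^{1/m}\le2$. A sum of $l_k^m$ unit vectors has norm at least $(\theta_kl_k)^m$, so $\lambda\ge2^{1-\tau}$.

Fix $M$ and $\eta<1$, and consider the absolutely convergent series
$$
v=\sum_{m\ge0}\lambda^{-m}\eta^{|m-m_0|}\Delta^me_{1/2}.
$$
Let $v'$ be the sum of the terms with $m<M$. For $j\le M$ we have, pointwise,
$$
\eta^j(v-v')\le\lambda^{-j}\Delta^jv\le\eta^{-j}v.
$$
Also $\nrm{v'}=O(\eta^{m_0})$ and $\nrm v\ge\lambda^{-m_0}U_{m_0}$, so $\nrm{v'}/\nrm v$ is arbitrarily small for suitable $m_0$. Taking $\eta$ close to $1$, truncating and normalizing, we obtain a finitely supported $v$ with $1/2<\lambda^{-j}\nrm{\Delta^jv}<2$ for $j\le M$.

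Copy $\Delta^Mv$ onto far terms of $(x_n)$. For each $i\le M$ the resulting vector $y$ is a sum of $2^i$ successive vectors with norms between $\frac12\lambda^{M-i}$ and $2\lambda^{M-i}$. Any $2^i$ successive intervals cut these vectors into at most $2^{i+1}$ pieces. Therefore
$$
\tfrac14(2/\lambda)^i\nrm y\le\nrm y_{\mc A_{2^i}}\le8(2/\lambda)^i\nrm y.
$$
Define $\tau'\le\tau$ by $2^{\tau'}=2/\lambda$. Letting $M\to\infty$ we get a normalized block sequence $(y_n)$ with $l^{\tau'}/16\le\nrm{y_n}_{\mc A_l}\le16l^{\tau'}$ for each $l$ and all large $n$.

Given $N$, choose terms $u_1,\dots,u_N$ of $(y_n)$, as far out as we wish, and integers $K_n$ as in Lemma \ref{reduce} with $B_1=\{1,\dots,N\}$. We require that $\nrm{u_n}_{\mc A_l}\le16l^\tau$ for $l\le\max_{k\le K_n}l_k$. Apply the lemma to a functional which norms $\sum u_n$. Put $\mu_t=\prod_{s\prec t}l_{k(s)}^{-1}$. Then $\pi_t\le\mu_t^\tau$, and $\sum\mu_t\le1$ over any set of pairwise incomparable nodes. For $n\in G$,
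$$
\pi_{t_n}\phi_{t_n}(u_n)\le18\,\pi_{t_n}\theta_{k(t_n)}(\#J_n)^\tau\le18\Big(\sum_{s\in J_n}\mu_s\Big)^\tau.
$$
H\"older's inequality now gives $\nrm{\sum u_n}\le38N^{1-\tau}+8$. So if we repeat the construction with a subsequence of $(y_n)$ in place of $(x_n)$, we have $\lambda=2^{1-\tau}$ and $\tau'=\tau$. The resulting sequence is $w$-flat.
\end{proof}

\subsection{Families of infinite rank}

For a bounded block sequence $\bx=(x_n)$ write $\nrm\bx=\limsup_n\nrm{x_n}$ and $\nrm\bx_{\mc F}=\limsup_n\nrm{x_n}_{\mc F}$. For an ordinal $\gamma\ge1$ define, with values in $[0,\infty]$,
\begin{align*}
\up(\gamma,\bx)&=\max\big\{\nrm\bx,\ \sup\{\nrm\bx_{\mc F}:\mc F\in\mathfrak F,\ \rk\mc F<\gamma\}\big\},\\
\lo(\gamma,\bx)&=\inf\{\liminf_n\nrm{x_n}_{\mc F}:\mc F\in\mathfrak F,\ \rk\mc F\ge\gamma\}.
\end{align*}
These quantities are constant once $\gamma$ exceeds all the ranks. So only countably many pairs $(\mc F,\gamma)$ matter, and diagonal arguments are available.

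\begin{lemma}\label{ordav}
Let $\bx^1,\dots,\bx^r$ be bounded block sequences and $N\in\N$. There is a block sequence $\by$ of vectors $\frac1N\sum_{i=1}^{rN}u_i$, with $N$ of the $u_i$ taken from each $\bx^s$, such that for all $\gamma\ge1$
\begin{enumerate}
\item $\lo(\gamma\cdot rN,\by)\ge\sum_s\lo(\gamma,\bx^s)$,
\item $\nrm\by_{\mc F}\le\sum_s\up(\gamma,\bx^s)+O(1/N)$ if $\mc F\in\mathfrak F$ and $\rk\mc F<\gamma\omega$,
\item $\nrm\by\le\sum_s\sup_k\theta_k\nrm{\bx^s}_{\mc M_k}+O(1/N)$.
\end{enumerate}
The implicit constants depend only on the sequences $\bx^s$ and, in (2), on $\mc F$ and $\gamma$.
\end{lemma}

\begin{proof}
It suffices to find one vector, arbitrarily far out, which satisfies the estimates up to $\e$ for finitely many pairs $(\mc F,\gamma)$. We choose $1<u_1<u_2<\dots$ inductively. Put $m_0=1$ and $m_i=\max\supp u_i$, and take increasing $K_i$ with $\theta_km_{i-1}\le1$ for $k>K_i$. Below, only finitely many seminorms are applied to $u_i$, and they are determined by $m_{i-1}$ and $K_i$. We take $u_i$ so far along its sequence that each of them lies, up to $\e/r$, between its lower and upper limit.

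(1) Let $\rk\mc F\ge\gamma\cdot rN$. Choose successively $F_i\subset\supp u_i$ maximizing $\sigma(F_i,u_i)$ in the family $\mc F(F_1\cup\dots\cup F_{i-1},\gamma\cdot(rN-i))$, which has rank at least $\gamma$. Then $F=\bigcup F_i\in\mc F$ and $\sigma(F,\sum u_i)\ge\sum\sigma(F_i,u_i)$.

(2) For $A\in\mc F$ let $l(A)$ be the integer with $\gamma\cdot l(A)\le\rk_{\mc F}A<\gamma\cdot(l(A)+1)$. Fix $F\in\mc F$. Call $f\in F$ a \textit{drop} if $l(F\cap[1,f])<l(F\cap[1,f))$. There are at most $l(\emptyset)$ drops.

If $F$ misses $(m_{i-1},m_i]$, then $\sigma(F,u_i)\le\nrm{u_i}$. Otherwise let $F_i$ consist of $F\cap(m_{i-1},m_i]$ and the preceding element of $F$, if there is one. Then $\sigma(F,u_i)=\sigma(F_i,u_i)$. If $F_i$ contains no drop, it belongs to $\mc F(A,\gamma\cdot l(A))$, where $A=F\cap[1,\min F_i)\subset[1,m_{i-1}]$, and this family has rank less than $\gamma$. At most $2l(\emptyset)$ of the sets $F_i$ contain a drop. For these we use $\sigma(F,u_i)\le\nrm{u_i}/\theta_k$, where $\mc F\subset\mc M_k$.

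(3) Fix $k$. As in Lemma \ref{head}, the vectors $u_i$ with $K_i<k$ together contribute at most $2\max_i\nrm{u_i}$ to $\theta_k\nrm{\sum u_i}_{\mc M_k}$. For the others we use the triangle inequality and the upper limit of $\nrm\cdot_{\mc M_k}$. The supremum norm of the average is $O(1/N)$.
\end{proof}

Let $\al\ge1$ be countable. We call a block sequence $\by$ an \textit{$\omega^\al$-average} of $\bx^1,\dots,\bx^r$ if each of its terms is a sum of $r$ convex combinations, one of terms of each $\bx^s$, and for all $\gamma\ge1$
$$
\up(\gamma\omega^\al,\by)\le\sum_s\up(\gamma,\bx^s),\qquad \lo(\gamma\omega^\al,\by)\ge\sum_s\lo(\gamma,\bx^s).
$$
Such averages exist. For $\al=1$ diagonalize over $N$ in Lemma \ref{ordav}. For $\al+1$ take an $\omega$-average of an $\omega^\al$-average. For a limit $\al$ diagonalize over $\omega^{\al_n}$-averages with $\al_n\nearrow\al$. Note that for $r=1$ we obtain convex block sequences, and passing to those increases neither $\nrm\bx$ nor any $\nrm\bx_{\mc F}$.

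\begin{proof}[Proof of Proposition \ref{exist} when some $\rk\mc M_k$ is infinite]
Every infinite ordinal lies in $[\Omega,\Omega^\omega)$ for a unique $\Omega$ of the form $\omega^{\omega^\xi}$, and $\eta\Omega=\Omega$ for $1\le\eta<\Omega$. Given such a countable $\Omega$, start with a normalized block sequence $\bx^0$ in the given subspace, and let $\bx^{m+1}$ be an $\Omega$-average of $\bx^m$. Passing to a subsequence at each step, we may assume that $U_m=\lim_n\nrm{x_n^m}$ exists. The sequence $(U_m)$ is nonincreasing and
\begin{equation}\label{sandwich}
\up(\Omega^j,\bx^m)\le U_{m-j}\le\lo(\Omega^j,\bx^m),\qquad 0\le j\le m.
\end{equation}

CASE 1. Among the ordinals $\Omega$ corresponding to the infinite ranks $\rk\mc M_k$ there is no largest one.

We take $w=1$. Given $K$, we can choose $\Omega$, $j$ and $k'$ such that $\rk\mc M_k<\Omega^j$ for $k\le K$ and $\rk\mc M_{k'}\ge\Omega^\omega$. By \eqref{sandwich}, $U_m\ge\theta_{k'}$ for all $m$. So $U_{m-j}<2U_m$ for some $m$. Then $\nrm{x_n^m}_{\mc M_k}\le2\nrm{x_n^m}$ for $k\le K$ and large $n$. Normalizing and letting $K\to\infty$, we get a $w$-flat sequence.

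\smallskip
CASE 2. There are $\Omega$ and $k_0$ such that $\rk\mc M_{k_0}\ge\Omega$ and all ranks are less than $\Omega^\omega$.

Put $\deg\gamma=j$ if $\Omega^j\le\gamma<\Omega^{j+1}$, and $\deg0=0$. Let
$$
j_k=\deg\rk\mc M_k,\qquad \theta=\sup\{\theta_k^{1/j_k}:j_k\ge1\},\qquad w(\gamma)=\theta^{-\deg\gamma}.
$$
By \eqref{sandwich}, $U_{m+j_k}\ge\theta_kU_m$. Hence $U_{m+1}\ge\theta_{k_0}U_m$, and $\lambda=\limsup_mU_m^{1/m}$ lies in $[\theta,1]$. Apply Lemma \ref{folner} to $v_m=\lambda^{-m}U_m$ with $\e=1/2$. Let $\by$ be an $\Omega$-average of the sequences $V^{-1}\lambda^{-m}\bx^m$, $a\le m\le b$. By \eqref{sandwich},
$$
\up(\Omega^{j+1},\by)\le2\lambda^{-j},\qquad \lo(\Omega^{j+1},\by)\ge\tfrac12\lambda^{-j},\qquad 0\le j\le L.
$$
In particular $\theta_{k_0}/2\le\liminf_n\nrm{y_n}\le\nrm\by\le2$. The constants do not depend on $L$. Diagonalizing and normalizing, we obtain a sequence which is flat for the function $\lambda^{-\deg}$. It remains to arrange that $\lambda=\theta$.

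We start again, taking the sequence just obtained as $\bx^0$. Thus $\up(\Omega^{j+1},\bx^0)\le C\theta^{-j}$ for some $C$ and all $j\ge0$. Put $C_m=(2-2^{-m})C$. We show that the averages can be chosen so that
\begin{equation}\label{decay}
\up(\Omega,\bx^m)\le C_m\theta^{m-1},\qquad m\ge0.
\end{equation}
This gives $U_m\le2C\theta^{m-1}$ and $\lambda=\theta$, as required. Suppose that $\bx^0,\dots,\bx^m$ satisfy \eqref{decay}. Then
\begin{equation}\label{two}
\up(\Omega^{j+1},\bx^m)\le
\begin{cases}
C_m\theta^{m-j-1}&\text{for all } j\ge0,\\
C\theta^{m-j}&\text{for } j\ge m.
\end{cases}
\end{equation}

Call $\bz$ a \textit{small average} of $\bx^m$ if it is obtained from $\bx^m$ in finitely many steps, each of which is an application of Lemma \ref{ordav} with $r=1$ or an $\omega^\al$-average with $\omega^\al<\Omega$. Since $\eta\Omega=\Omega$ for $1\le\eta<\Omega$, an $\Omega$-average $\bx^{m+1}$ of such a $\bz$ is also an $\Omega$-average of $\bx^m$. It satisfies $\up(\Omega,\bx^{m+1})\le\nrm\bz$. So it suffices to show that the infimum $\kappa$ of $\nrm\bz$ over the small averages is at most $C_m\theta^m$.

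Fix $K$ and $\e>0$, and take a small average $\bz$ with $\nrm\bz<\kappa+\e$. There is a further small average $\bz'$ with
$$
\nrm{\bz'}_{\mc M_k}\le\up(\Omega^{j_k},\bz)+\e,\qquad k\le K.
$$
For $\Omega=\omega$ this is Lemma \ref{ordav}(2). Otherwise take an $\omega^\al$-average, with $\omega^\al<\Omega$ so large that $\rk\mc M_k<\Omega^{j_k}\omega^\al$ for $k\le K$. For $k>K$ we still have $\nrm{\bz'}_{\mc M_k}\le\up(\Omega^{j_k+1},\bx^m)$. Now apply Lemma \ref{ordav}(3) to $\bz'$, and let $N\to\infty$, $\e\to0$ and $K\to\infty$. Since $\up(1,\bz)=\nrm\bz$, we obtain
$$
\kappa\le\max\Big\{\kappa\max_k\theta_k,\ \sup_{j_k\ge1}\theta_k\up(\Omega^{j_k},\bx^m),\ \limsup_k\theta_k\up(\Omega^{j_k+1},\bx^m)\Big\}.
$$
The second term is at most $C_m\theta^m$, by \eqref{two} and $\theta_k\le\theta^{j_k}$. So is the third: use the second line of \eqref{two} when $j_k\ge m$, and $\theta_k\to0$ when $j_k<m$. As $\max_k\theta_k<1$, we conclude that $\kappa\le C_m\theta^m$. This proves \eqref{decay}, Proposition \ref{exist} and Theorem \ref{general}.
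\end{proof}

\end{document}
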